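\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations}{Notations}
\newtheorem*{assumptions}{Assumptions}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ps}{\partial_s}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\kmin}{\kappa_{\min}}
\renewcommand*\theenumi{\textit{\roman{enumi}}}
\renewcommand*\labelenumi{\theenumi)}

\title{The area preserving curve shortening flow outside a convex domain:
a proof without blowup}
\author{Claude}
\date{Autonomous unpublished manuscript}

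\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\"ader-Baumdicker's theorem that the area preserving
curve shortening flow of a short convex arc, attached perpendicularly to the
outside of a convex planar domain, exists for all times and subconverges to a
circular arc. One monotone quantity bounds the curvature uniformly in time and
replaces the analysis of singularities. The proof needs a weaker smallness
condition than the original one.
\end{abstract}

\section{Introduction}

A family of plane curves $c$ with normal $\nu$, curvature $\kappa$ and length
$L$ moves by the \emph{area preserving curve shortening flow} if
\begin{align}\label{E1}
 \pt c=(\kappa-\bar\kappa)\nu,\qquad \bar\kappa=\frac1L\int\kappa\de s .
\end{align}
This flow goes back to Gage \cite{Gage}, who showed that it deforms closed
strictly convex curves into circles. Huisken \cite{Huisken} obtained the
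analogous result for hypersurfaces. For the mean curvature flow without the
nonlocal term, the theory of Neumann free boundary conditions was developed by
Stahl \cite{Stahl}.

M\"ader-Baumdicker \cite{MB} considered (\ref{E1}) for arcs whose ends slide on
a closed convex curve $\Sigma$ and meet it perpendicularly from the outside.
Let $K$ be the maximal curvature of $\Sigma$. She proved long time existence
and subconvergence to a circular arc for embedded, strictly convex initial arcs
outside $\Sigma$ whose length $L_0$ and enclosed area $A_0$ satisfy
\begin{align}\label{old}
 L_0<\frac{4}{5K}\arcsin\Big(\frac{A_0}{L_0^2}\Big).
\end{align}
Her proof excludes type~I singularities by monotonicity formulas and the
classification of shrinking curves. It excludes type~II singularities by
preservation of embeddedness and Hamilton's theorem on eternal solutions.
Further integral estimates rule out a singularity at infinite time. She later
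showed that other initial curves do become singular \cite{MB2}.
M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR} proved exponential
convergence under a nondegeneracy condition and applied the flow to the relative
isoperimetric problem; they take long time existence from \cite{MB}. Straight
supports with general contact angles are treated in \cite{SK,Hiroi}. We know of
no second proof of the theorem of \cite{MB}.

In this article we bound the curvature directly. For suitable constants
$\Lambda$ and $C$ we show that
\begin{align*}
 \log\max\{\kmax,2\Lambda\}
 +C\Big(\Lambda L+\int_{\{\kappa>\Lambda\}}
 \Big(\kappa\log\frac\kappa\Lambda-\kappa+\Lambda\Big)\de s\Big)
\end{align*}
does not increase. No rescaling or classification result is used, and we never
need to know that the evolving curves are embedded or stay outside $\Sigma$.

Two ideas are borrowed. The entropy $\int\kappa\log\kappa\de s$, and the use of
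Wirtinger's inequality on the arcs where $\kappa$ is large, come from Gage and
Hamilton \cite[Section~4.3]{GH}. That the conserved area forbids a sharp turn by
$\pi$ in the interior, or by $\frac\pi2$ at an end, is the reason why the grim
reaper is excluded in \cite[Section~6]{MB}. What we add is the following. After
truncation of the entropy at a fixed level, its boundary terms have a sign and
its error term is absorbed by the decrease of length. The remaining dissipation
then controls the growth of $\log\kmax$, uniformly in time.

Section~\ref{S2} contains the evolution equations. In Section~\ref{S3} we show
that short subarcs cannot turn much, and in Section~\ref{S4} we deduce the
curvature bound. In Section~\ref{S5} we use linear parabolic theory to finish
the proof of the main result:

\begin{theorem}\label{main}
Let $c:[a,b]\times[0,T)\to\R^2$ be a maximal solution of (\ref{E1}) with
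Neumann free boundary conditions outside a smooth closed convex curve $\Sigma$
(Definition~\ref{def}). Suppose that the initial curve $c_0$
\begin{enumerate}
 \item has positive curvature,
 \item is embedded,
 \item lies, apart from its end points, in the outer domain of $\Sigma$,
 \item satisfies $L_0<\dfrac2K\,\dfrac{A_0}{L_0^2}$.\label{small}
\end{enumerate}
Then $T=\infty$ and $\kappa$ is bounded on $[a,b]\times[0,\infty)$. Every
sequence $t_j\to\infty$ has a subsequence along which the curves $c(\cdot,t_j)$,
parametrized with constant speed, converge smoothly to an embedded circular arc
$\gamma_\infty$ with total curvature in $[\pi,\frac32\pi)$. This arc meets
$\Sigma$ perpendicularly at its two end points, lies otherwise in the outer
domain, and bounds together with a piece of $\Sigma$ a domain of area $A_0$.
\end{theorem}

Since $\frac45\arcsin z\le\frac{2\pi}5z\le 2z$ on $[0,1]$, condition (\ref{old})
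implies (\ref{small}). Hence Theorem~\ref{main} contains
\cite[Theorem~1.1]{MB}. No result of \cite{MB} is assumed; the routine argument
for restarting the flow is given in the appendix.

\section{Notations and basic properties}\label{S2}

\begin{notations}
Let $J$ be the rotation by $+\frac\pi2$. A regular curve has arclength $s$,
tangent $\tau$, normal $\nu=J\tau$ and curvature
$\kappa=\langle\ps\tau,\nu\rangle$. The smooth curve $\Sigma$ is the boundary of
a bounded convex domain $G$, and its outer domain is
$\R^2\setminus\overline G$. Let $\sigma:\R\to\Sigma$ be a positively oriented
parametrization by arclength, with period $|\Sigma|$. We write
$\sigma'=(\cos\phi,\sin\phi)$ and $k=\phi'$, so that $0\le k\le K$.
\end{notations}

\begin{definition}\label{def}
A \emph{solution} is a family $c:[a,b]\times[0,T)\to\R^2$ of regular curves,
smooth for $t>0$ and continuous in $C^2$ up to $t=0$, which satisfies
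(\ref{E1}) and
\begin{align}\label{bc}
 c(a,t)=\sigma(\alpha),\quad c(b,t)=\sigma(\beta),\quad
 \tau(a,t)=-J\sigma'(\alpha),\quad \tau(b,t)=J\sigma'(\beta)
\end{align}
with continuous functions $\alpha(t),\beta(t)$. We normalize
$\alpha(0)<\beta(0)\le\alpha(0)+|\Sigma|$. The solution is \emph{maximal} if it
has no extension to a longer time interval. Its \emph{enclosed area} is
\begin{align}\label{area}
 A=\frac12\int\det(c,\tau)\de s-\frac12\int_\alpha^\beta\det(\sigma,\sigma')\de q .
\end{align}
\end{definition}

This is the oriented area of a closed curve, so it is invariant under rotations
and translations. We put $L_0=L(0)$, $A_0=A(0)$ and $V=\kappa-\bar\kappa$.

\begin{assumptions}
From now on $c$ is as in Theorem~\ref{main}, and $\delta>0$ is defined by
\begin{align}\label{delta}
 \frac{2A_0}{L_0^2}=KL_0+4\delta .
\end{align}
\end{assumptions}

\begin{remark}
The results of this section and the identity $\omega=\pi+\eps$ below are known
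from \cite[Sections~2, 3 and Proposition~4.1]{MB}, where most of them are
credited to the Diplom thesis of A.~Roth. We include their short proofs.
\end{remark}

\begin{lemma}[Evolution equations]\label{evol}
For $t>0$ we have
\begin{gather}
 \pt(\mathrm ds)=-\kappa V\de s,\qquad \pt\kappa=\ps^2\kappa+\kappa^2V,
 \label{ev1}\\
 \alpha'=V(a),\quad \beta'=-V(b),\quad
 \ps\kappa(a)=k(\alpha)V(a),\quad \ps\kappa(b)=-k(\beta)V(b),\label{ev2}\\
 L'=-\int V^2\de s,\qquad A'=0.\label{ev3}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\pt c=V\nu$ along the curve gives the formula for
$\pt(\mathrm ds)$ and $\pt\tau=\ps\kappa\,\nu$. One more derivative gives the
formula for $\pt\kappa$. Since $\nu(a)=\sigma'(\alpha)$ and
$\nu(b)=-\sigma'(\beta)$, the time derivatives of the four equations (\ref{bc})
are (\ref{ev2}). Finally $L'=-\int\kappa V\de s$, and $A'=-\int V\de s$ because
the boundary terms of the two integrals in (\ref{area}) cancel. Now use
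$\int V\de s=0$.
\end{proof}

\begin{lemma}\label{maxprin}
We have $\kappa>0$ on $[a,b]\times[0,T)$. The function
$\kmax(t)=\max\kappa(\cdot,t)$ is locally Lipschitz on $(0,T)$ and satisfies
$\kmax'\le\kmax^3$ almost everywhere.
\end{lemma}

\begin{proof}
At a spatial maximum of $\kappa$ we have $V\ge0$. If it is attained at $a$, then
$0\ge\ps\kappa=k(\alpha)V\ge0$ there, and similarly at $b$. Thus $\ps\kappa=0$,
and hence $\ps^2\kappa\le0$, at every maximum point. In the same way
$\ps^2\kappa\ge0$ at every minimum point. The functions $\kmax$ and $\kmin$ are
locally Lipschitz, and their derivatives, where they exist, equal $\pt\kappa$ at
an extremal point. Therefore
\begin{align*}
 \kmin'\ge\kmin^2(\kmin-\bar\kappa),\qquad \kmax'\le\kmax^2(\kmax-\bar\kappa).
\end{align*}
The first inequality gives
$\kmin(t)\ge\kmin(0)\exp\int_0^t\kmin(\kmin-\bar\kappa)>0$. So $\bar\kappa>0$,
and the second inequality gives the claim.
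\end{proof}

\section{A bound on the turning of short arcs}\label{S3}

At a given time we choose coordinates with $c(a)=0$ and $\tau(a)=e_1$, hence
$\sigma'(\alpha)=e_2$. We introduce the angles
\begin{align*}
 \theta(p)=\int_a^p\kappa\de s,\qquad \omega=\theta(b),\qquad
 \psi(q)=\phi(q)-\phi(\alpha),\qquad \eps=\psi(\beta).
\end{align*}
By Lemma~\ref{maxprin}, $\theta$ increases strictly from $0$ to $\omega$. The
curves $c$ and $\sigma$ both join $c(a)$ to $c(b)$, so
\begin{align}\label{chord}
 c(b)=\int(\cos\theta,\sin\theta)\de s=\int_\alpha^\beta(-\sin\psi,\cos\psi)\de q .
\end{align}

\begin{lemma}\label{box}
At every time with $\alpha\le\beta$ we have
$2A_0\le\int|\cos\theta|\de s\cdot\int|\sin\theta|\de s$.
\end{lemma}

\begin{proof}
The origin lies on the convex curve $\Sigma$, so $\det(\sigma,\sigma')\ge0$.
Hence
\begin{align*}
 2A_0\le\int\det(c,\tau)\de s=\iint_{r<s}
 \big(\cos\theta(r)\sin\theta(s)-\sin\theta(r)\cos\theta(s)\big)\de r\de s .
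\end{align*}
Estimate both products by their absolute values and exchange $r$ and $s$ in the
second one.
\end{proof}

At $t=0$ this gives $2A_0\le L_0^2$, and therefore $KL_0<1$ by (\ref{delta}).

\begin{lemma}\label{angle}
For all $t\in[0,T)$ we have $\alpha<\beta$, $\omega=\pi+\eps$ and
$0\le\eps\le\arcsin(KL_0)<\frac\pi2$.
\end{lemma}

\begin{proof}
Let first $t=0$. The curve $c_0$, followed by $\sigma|_{[\alpha,\beta]}$ run
backwards, is simple and closed and has two exterior angles $\frac\pi2$. By the
theorem of turning tangents, $\omega-\eps+\pi=\pm2\pi$ according to its
orientation. As $\omega>0$ and $\eps\le2\pi$, the sign is positive. So
$\omega=\pi+\eps$, and the enclosed domain lies to the left of the closed curve.
The outer normal ray of $\Sigma$ at $\sigma(q)$, $\alpha<q<\beta$, therefore
starts in this domain, and it can leave it only through $c_0$. Thus the nearest
point projection onto $\overline G$, which is $1$-Lipschitz, maps $c_0$ onto a
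set containing $\sigma([\alpha,\beta])$. It follows that $\beta-\alpha\le L_0$
and $\eps\le KL_0<\frac\pi2$ at $t=0$.

By (\ref{bc}), the continuous function $\omega-\pi-\eps$ takes values in
$2\pi\mathbb Z$, so it vanishes for all $t$. As long as $\alpha\le\beta$ and
$\eps\le\frac\pi2$, equation (\ref{chord}) gives
\begin{align*}
 \sin\eps=\int_\alpha^\beta k\cos\psi\de q\le K\int_\alpha^\beta\cos\psi\de q
 =K\int\sin\theta\de s\le KL_0<1 .
\end{align*}
So $\eps$ cannot reach $\frac\pi2$. Nor can $\beta-\alpha$ reach $0$: then
$\omega=\pi$ and $\int\sin\theta\de s>0$, contrary to (\ref{chord}).
\end{proof}

Lemma~\ref{box} now applies at all times. With $L\le L_0$ and (\ref{delta}) it
yields
\begin{align}\label{width}
 L\ \ge\ \min\Big\{\int|\cos\theta|\de s,\ \int|\sin\theta|\de s\Big\}
 \ \ge\ L_0(\sin\eps+4\delta).
\end{align}

\begin{proposition}\label{short}
Let $I$ be a subarc of $c(\cdot,t)$ of length at most $\delta L_0$. Then
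$\int_I\kappa\de s\le\pi-\delta$. If $I$ contains an end point of $c(\cdot,t)$,
then $\int_I\kappa\de s\le\frac12(\pi-\delta)$.
\end{proposition}

\begin{proof}
Suppose that $\int_I\kappa\de s>\pi-\delta$. Outside $I$ we then have
$\theta\in[0,\eps+\delta]\cup[\pi-\delta,\pi+\eps]$, so
$|\sin\theta|\le\sin\eps+\delta$. Hence
$\int|\sin\theta|\de s\le L_0(\sin\eps+2\delta)$, which contradicts
(\ref{width}).

Suppose next that $I$ starts at $a$ and that
$\int_I\kappa\de s>\frac12(\pi-\delta)$. Outside $I$ we then have
$\frac12(\pi-\delta)\le\theta\le\frac32\pi$, so $\cos\theta\le\frac\delta2$.
Hence $\int(\cos\theta)_+\de s\le\frac32\delta L_0$. By (\ref{chord}), the
vector $c(b)$ has length at most $L_0$ and makes an angle of at most $\eps$ with
$e_2$. Thus
\begin{align*}
 \int|\cos\theta|\de s=2\int(\cos\theta)_+\de s-\langle c(b),e_1\rangle
 \le L_0(3\delta+\sin\eps),
\end{align*}
which again contradicts (\ref{width}). The end point $b$ is reduced to this case
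by reflecting the plane and reversing the orientations of $c$ and $\sigma$.
\end{proof}

\section{A bound on the curvature}\label{S4}

We fix $\Lambda=\frac{2\pi}{\delta L_0}$. Since $\kappa>0$,
$\int\kappa\de s<2\pi$ and $L\ge4\delta L_0$, we have at all times
\begin{align}\label{level}
 \text{length of }\{\kappa>\Lambda\}\le\delta L_0,\qquad 2\bar\kappa<\Lambda .
\end{align}
Let $F(z)=z\log\frac z\Lambda-z+\Lambda$ for $z\ge\Lambda$ and $F(z)=0$ for
$z\le\Lambda$. Then $F\ge0$, the derivative $F'(z)=(\log\frac z\Lambda)_+$ is
Lipschitz, and $zF'(z)-F(z)=(z-\Lambda)_+$. We define
\begin{align*}
 E(t)=\Lambda L+\int F(\kappa)\de s\ \ge0 .
\end{align*}

\begin{proposition}\label{entropy}
For $t\in(0,T)$ we have $E'\le-\dfrac{\delta}{\pi^2}(\kmax-\Lambda)_+^2$.
\end{proposition}

\begin{proof}
Put $f=(\kappa-\Lambda)_+$. By (\ref{ev1}) and an integration by parts,
\begin{align*}
 \dt\int F(\kappa)\de s=\big[F'(\kappa)\,\ps\kappa\big]_a^b
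 -\int\frac{(\ps f)^2}{\kappa}\de s+\int fV\kappa\de s .
\end{align*}
The boundary term is nonpositive by (\ref{ev2}), because $k\ge0$ and
$F'(\kappa)V\ge0$. For the last term we use $V\le f+\Lambda$ and
$f\kappa\le\kappa(\kappa-2\bar\kappa)_+\le V^2$, which give
\begin{align*}
 \int fV\kappa\de s\le\int f^2\kappa\de s+\Lambda\int V^2\de s
 =\int f^2\kappa\de s-\Lambda L' .
\end{align*}
In the variable $\theta$, where $\mathrm d\theta=\kappa\de s$, we have shown
\begin{align}\label{diss}
 E'\le\int_0^\omega\big(f^2-(\partial_\theta f)^2\big)\de\theta .
\end{align}

Wirtinger's inequality on an interval of length $\ell$ states that
$\int u^2\le(\ell/\pi)^2\int(u')^2$ if $u$ vanishes at both ends, and
$\int u^2\le(2\ell/\pi)^2\int(u')^2$ if $u$ vanishes at one end. Consider a
component of $\{f>0\}\subset[0,\omega]$. It is not all of $[0,\omega]$, since
$\bar\kappa<\Lambda$. By (\ref{level}) and Proposition~\ref{short}, either $f$
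vanishes at both of its ends and $\ell\le\pi-\delta$, or $f$ vanishes at one end
and $2\ell\le\pi-\delta$. Summing over the components, we get
\begin{align*}
 \int_0^\omega f^2\de\theta\le\Big(1-\frac\delta\pi\Big)
 \int_0^\omega(\partial_\theta f)^2\de\theta .
\end{align*}
The Cauchy--Schwarz inequality on each component also gives
$\max f^2\le\pi\int_0^\omega(\partial_\theta f)^2\de\theta$. Insert these two
inequalities into (\ref{diss}).
\end{proof}

\begin{theorem}\label{bound}
On $[a,b]\times[0,T)$ we have
$0<\kappa\le\max\{\kmax(0),2\Lambda\}\,\exp\big(4\pi^2E(0)/\delta\big)$.
\end{theorem}

\begin{proof}
Let $M=\max\{\kmax,2\Lambda\}$. At almost every time with $\kmax>2\Lambda$,
Lemma~\ref{maxprin} and Proposition~\ref{entropy} give
\begin{align*}
 (\log M)'\le\kmax^2\le4(\kmax-\Lambda)^2\le-\frac{4\pi^2}{\delta}E' .
\end{align*}
At almost every other time $M'=0$ and $E'\le0$. Hence
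$\log M+\frac{4\pi^2}\delta E$ is nonincreasing, and $E\ge0$ gives the claim.
\end{proof}

\section{Higher estimates and subconvergence}\label{S5}

For noninteger $r>0$ let $H^r=C^{r,r/2}$ be the parabolic H\"older space. We use
three classical facts on the linear problem
\begin{align*}
 \pt u=P\,\px^2u+Q\,\px u+R\ \text{ on }[0,1]\times[t_0,t_0+2\eta],\qquad
 \px u=g_i(t)u+h_i(t)\ \text{ at }x=i\in\{0,1\},
\end{align*}
see \cite[Chapter~IV]{LSU} and \cite[Chapters~IV, V, VII]{Lieberman}. All bounds
may also depend on $\eta$, $r$ and $\inf P>0$.
\begin{itemize}
 \item[(P1)] The $H^{1/2}$-norm of a smooth solution on $\{t\ge t_0+\eta\}$ is
 bounded in terms of the sup-norms of $u,Q,R$ and the $C^{0,1}$-norms of
 $P,g_i,h_i$ ($W^{2,1}_4$-estimate and Sobolev embedding).
 \item[(P2)] If $u$ is a classical solution with $u,P,Q,R\in H^r$ and
 $g_i,h_i\in H^{r+1}$, then $u\in H^{r+2}$ on $\{t\ge t_0+\eta\}$, with a bound
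 in terms of these norms (Schauder theory).
 \item[(P3)] If $P,Q,R\in H^{1/2}$ and $g_i=h_i=0$, there is a unique solution
 $u\in H^{5/2}$ with $u(\cdot,t_0)=0$. Its norm is bounded in terms of the
 $H^{1/2}$-norms of $P,Q,R$.
\end{itemize}

\begin{lemma}\label{higher}
Let $\gamma(\cdot,t):[0,1]\to\R^2$ be the constant speed parametrization of
$c(\cdot,t)$, and let $t_1\in(0,T)$. Then $\gamma$ and each of its derivatives in
space and time are bounded on $[0,1]\times[t_1,T)$.
\end{lemma}

\begin{proof}
By (\ref{ev1}), the parameter $x=s/L$ of the point $c(p,t)$ changes at the rate
$-Q$, where $Q=\int_0^x\kappa V\de x-x\int_0^1\kappa V\de x$. As a function of
$(x,t)$ the curvature therefore solves
\begin{gather*}
 \pt\kappa=L^{-2}\px^2\kappa+Q\,\px\kappa+\kappa^2V,\\
 \px\kappa=Lk(\alpha)(\kappa-\bar\kappa)\ \text{ at }x=0,\qquad
 \px\kappa=-Lk(\beta)(\kappa-\bar\kappa)\ \text{ at }x=1 .
\end{gather*}
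Here $4\delta L_0\le L\le L_0$, and by Lemmas~\ref{evol} and~\ref{angle}
\begin{align}\label{ode}
 (\log L)'=-\int_0^1V^2\de x,\quad \alpha'=V|_{x=0},\quad \beta'=-V|_{x=1},\quad
 \bar\kappa=\frac{\pi+\phi(\beta)-\phi(\alpha)}{L}.
\end{align}
By Theorem~\ref{bound}, the functions $\kappa$, $V$ and $Q$ are bounded. So $L$,
$k(\alpha)$, $k(\beta)$ and $\bar\kappa$ are uniformly Lipschitz, and (P1) bounds
$\kappa$ in $H^{1/2}$.

Suppose that $\kappa$ is bounded in $H^r$. Then so are
$V=\kappa-\int_0^1\kappa\de x$ and $Q$. By (\ref{ode}), the functions $L$,
$k(\alpha)$, $k(\beta)$ and $\bar\kappa$ are bounded in $H^{r+2}$, and (P2)
bounds $\kappa$ in $H^{r+2}$. Each step is uniform in $t_0$ and loses only an
initial time interval of arbitrarily small length $\eta$. Thus all derivatives
of $\kappa$, $L$ and $\alpha$ are bounded for $t\ge t_1$. The lemma follows,
because $\gamma(0,t)=\sigma(\alpha)$ and $\px\gamma$ has length $L$ and angle
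$\phi(\alpha)-\frac\pi2+L\int_0^x\kappa\de x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The curvature is bounded by Theorem~\ref{bound}. If $T$ were finite, then by
Lemma~\ref{higher} and $L\ge4\delta L_0$ the family $\gamma$ would extend
smoothly to $t=T$ with a regular final curve. The flow could then be continued
(Lemma~\ref{restart}). Hence $T=\infty$.

The function $t\mapsto\int V^2\de s$ is integrable by (\ref{ev3}) and has a
bounded derivative on $[1,\infty)$ by Lemma~\ref{higher}. So it tends to $0$.
Let $t_j\to\infty$. By Lemma~\ref{higher} and the Arzel\`a--Ascoli theorem, a
subsequence of $\gamma(\cdot,t_j)$ converges smoothly to a regular curve
$\gamma_\infty$ with constant curvature. Lemma~\ref{angle} gives
$0<\beta-\alpha<|\Sigma|$. After shifts by periods we may thus assume that
$(\alpha(t_j),\beta(t_j))$ converges too, so that (\ref{bc}) and $A=A_0$ pass to
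the limit. Again by Lemma~\ref{angle}, the total curvature $\omega$ of
$\gamma_\infty$ lies in $[\pi,\pi+\arcsin(KL_0)]\subset[\pi,\frac32\pi)$. Hence
$\gamma_\infty$ is an embedded arc of a circle, of radius $\rho$ say.

By (\ref{bc}) and convexity, every $z\in\overline G$ satisfies
\begin{align*}
 \langle z-\gamma_\infty(0),\tau_\infty(0)\rangle\le0
 \qquad\text{and}\qquad
 \langle\gamma_\infty(1)-z,\tau_\infty(1)\rangle\le0 .
\end{align*}
At the point $z$ of $\gamma_\infty$ with angle $\theta\in(0,\omega)$ these two
expressions equal $\rho\sin\theta$ and $\rho\sin(\omega-\theta)$. One of them is
positive, since $\omega<2\pi$. So $\gamma_\infty$ meets $\overline G$ only at its
end points. Together with $\sigma|_{[\alpha,\beta]}$ it forms a simple closed
curve, which by (\ref{area}) encloses the area $A_0$.
\end{proof}

\appendix
\section{Continuation of the flow}

We use the usual graph representation in coordinates adapted to the support
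curve, cf.\ \cite{Stahl}. The only point to observe is that the nonlocal term is
of lower order.

\begin{lemma}\label{restart}
Suppose that $T<\infty$ and that $\gamma$ extends smoothly to $[0,1]\times(0,T]$
with a regular curve $\gamma_T=\gamma(\cdot,T)$. Then $c$ extends as a solution
beyond $T$.
\end{lemma}

\begin{proof}
Let $\Phi^0_y$ be the orientation preserving rigid motion that takes
$(\sigma,\sigma')$ at $\alpha(T)$ to $(\sigma,\sigma')$ at $\alpha(T)+y$. Define
$\Phi^1_y$ likewise with $\beta(T)$ and $\beta(T)-y$. Using a partition of unity
in $x$, glue the maps $\Phi^0_y\gamma_T(x)$ for $x$ near $0$,
$\Phi^1_y\gamma_T(x)$ for $x$ near $1$, and $\gamma_T(x)+y\nu_T(x)$ in between,
to one map $X(x,y)$. At $y=0$ each of the three equals $\gamma_T$ and has a
$y$-derivative with positive normal component. So $X$ is a local diffeomorphism
for small $|y|$. On the sides $x=0,1$ we have $X\in\Sigma$ and
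$\px X\perp\Sigma$.

The curves $X(x,u(x,t))$ have normal velocity $\kappa-\bar\kappa$ and satisfy
(\ref{bc}) if and only if
\begin{align}\label{graph}
 \pt u=P(x,u,\px u)\,\px^2u+R(x,u,\px u,\bar\kappa[u]),\qquad
 \px u=0\ \text{ at }x=0,1 .
\end{align}
Here $P=|\px X+\px u\,\partial_yX|^{-2}$, the function $R$ is smooth, and
\begin{align*}
 \bar\kappa[u]=\frac{\pi+\phi\big(\beta(T)-u(1,t)\big)-\phi\big(\alpha(T)+u(0,t)\big)}
 {\int_0^1|\px X+\px u\,\partial_yX|\de x}
\end{align*}
contains no second derivatives. By the implicit function theorem, our curves are
of this form for $t\le T$ close to $T$, with $u(\cdot,T)=0$.

Fix a small $\varrho>0$. Let $\mathcal B$ be the set of functions $v$ on
$[0,1]\times[T,T+\eta]$, $\eta\le1$, with $v(\cdot,T)=0$ and
$\|v\|_{H^{3/2}}\le\varrho$. Insert $v\in\mathcal B$ into $P$ and $R$, extend
these coefficients constantly in time up to $T+1$, and solve the linear problem
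by (P3). The solution is bounded in $H^{5/2}$ independently of $v$ and $\eta$. It
vanishes at $t=T$, so its $H^{3/2}$-norm on $[0,1]\times[T,T+\eta]$ is
$O(\eta^{1/4})$. For small $\eta$ we obtain a continuous compact map
$\mathcal B\to\mathcal B$, which has a fixed point by Schauder's theorem.

This continues $u$ across $t=T$ as an $H^{5/2}$-solution of (\ref{graph}). If
$u\in H^{r+1}$, then the coefficients lie in $H^r$, and $u\in H^{r+2}$ by (P2).
So $u$ is smooth. The tangential velocity of $X(x,u)$ vanishes at $x=0,1$. It is
therefore removed by a reparametrization which solves an ordinary differential
equation on $[0,1]$. Starting this from the parametrization of $c$ at a time
shortly before $T$ gives the extension of $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Gage}
M.~Gage.
\newblock On an area-preserving evolution equation for plane curves.
\newblock In {\em Nonlinear problems in geometry}, volume~51 of {\em Contemp.
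Math.}, pages 51--62. Amer. Math. Soc., Providence, RI, 1986.

\bibitem{GH}
M.~Gage and R.~S. Hamilton.
\newblock The heat equation shrinking convex plane curves.
\newblock {\em J. Differential Geom.}, 23(1):69--96, 1986.

\bibitem{Hiroi}
F.~Hiroi.
\newblock Area-preserving curvature flow for open curves with general contact
angles on skew lines.
\newblock arXiv:2610.05909, 2026.

\bibitem{Huisken}
G.~Huisken.
\newblock The volume preserving mean curvature flow.
\newblock {\em J. Reine Angew. Math.}, 382:35--48, 1987.

\bibitem{LSU}
O.~A. Lady\v zenskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\newblock {\em Linear and quasilinear equations of parabolic type}.
\newblock Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Lieberman}
G.~M. Lieberman.
\newblock {\em Second order parabolic differential equations}.
\newblock World Scientific, River Edge, NJ, 1996.

\bibitem{MB}
E.~M\"ader-Baumdicker.
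\newblock The area preserving curve shortening flow with Neumann free boundary
conditions.
\newblock {\em Geom. Flows}, 1, 2015. Numbering as in arXiv:1503.05814.

\bibitem{MB2}
E.~M\"ader-Baumdicker.
\newblock Singularities of the area preserving curve shortening flow with a free
boundary condition.
\newblock {\em Math. Ann.}, 371, 2018. arXiv:1701.08948.

\bibitem{MNPR}
E.~M\"ader-Baumdicker, R.~Neumayer, J.~Park, and M.~Rupflin.
\newblock Quantitative estimates for the relative isoperimetric problem and its
gradient flow outside convex bodies in the plane.
\newblock arXiv:2508.21198, 2025.

\bibitem{SK}
M.~Shimojo and T.~Kagaya.
\newblock Exponential stability of a traveling wave for an area preserving
curvature motion with two endpoints moving freely on a line.
\newblock {\em Asymptot. Anal.}, 96(2), 2016.

\bibitem{Stahl}
A.~Stahl.
\newblock Regularity estimates for solutions to the mean curvature flow with a
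Neumann boundary condition.
\newblock {\em Calc. Var. Partial Differential Equations}, 4(4):385--407, 1996.

\end{thebibliography}
\end{document}
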